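\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Grid}{\mathcal{G}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}
\newcommand{\etal}{\textit{et~al.}}

\title{A Simpler Spanner for the Day After}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Buchin, Har-Peled and
Ol\'ah: for $\eps,\vartheta\in(0,1)$, any $n$ points in $\R^d$ have a sparse
$(1+\eps)$-spanner in which deleting any $k$ vertices harms at most
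$\vartheta k$ others. The new proof also lowers the number of edges, from
$O\bigl(\eps^{-O(d)}\vartheta^{-6}\,n\log n\,(\log\log n)^6\bigr)$ to
\[
   O\bigl(\eps^{-3d}\,\vartheta^{-2}\,n\log n\bigr).
\]
This is optimal in $n$, and answers a question left open in their paper.

As before, the spanner is a union of one-dimensional spanners, built along a few
orderings of the points. The new idea is to list the subcells of every grid cell
with the most populated ones in the middle. The one-dimensional paths are then
already short in $\R^d$, and do not have to be repaired recursively.
\end{abstract}

\section{Introduction}

\paragraph{Spanners.}
Let $P$ be a set of $n$ points in $\R^d$, where $d$ is a constant. In a graph on
$P$, an edge $pq$ has length $\|p-q\|$. The graph is a \emphi{$t$-spanner} if all
$p,q\in P$ are joined by a path of length at most $t\|p-q\|$. See \cite{NS07} for
background.

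\paragraph{Reliability.}
An adversary who deletes vertices from a sparse graph can always cut off a few of
the survivors. Bose \etal~\cite{BDMS13} asked how small this damage can be kept,
simultaneously for attacks of all sizes. A spanner is
\emphi{$\vartheta$-reliable} if, after any $k$ deletions, the stretch guarantee
still holds among all but $\vartheta k$ of the survivors. For constant $t$ and
$\vartheta$, this requires $\Omega(n\log n)$ edges, already for the points
$1,\ldots,n$ on a line \cite{BDMS13}.

\paragraph{Previous constructions.}
The main theorem of Buchin, Har-Peled and Ol\'ah \cite{BHO20} provides a
$\vartheta$-reliable $(1+\eps)$-spanner with
\begin{equation}\label{eq:old}
   O\bigl(\eps^{-7d}\log^7(1/\eps)\cdot\vartheta^{-6}\,
          n\log n\,(\log\log n)^6\bigr)
\end{equation}
edges. They ask whether $O(n\log n)$ edges suffice. Independently, Bose
\etal~\cite{BCDM18} obtained $O(n\log^2 n\log\log n)$ edges, using
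well-separated pairs and a centroid decomposition. Later work extended the
construction of \cite{BHO20} to doubling metrics \cite{FL22} and improved its
dependence on $\eps$ \cite{GH24}. Fewer edges suffice if the attack does not
depend on the spanner \cite{BHO22}. For arbitrary attacks and point sets, we know
of no earlier improvement to the dependence on $n$ in \eqref{eq:old}.

\paragraph{The difficulty.}
Buchin \etal\ place a one-dimensional reliable spanner along each of the
locality-sensitive orderings of Chan, Har-Peled and Jones \cite{CHJ20}. In a
suitable ordering, the resulting path from $p$ to $q$ has one long edge and
$O(\log n)$ short ones, each of length about $\eps\|p-q\|$ or less. Together, the
short edges may be much too long. So only the long edge is kept, and its ends are
reconnected to $p$ and $q$ recursively, through other orderings. The recursion
has about $\log\log n$ levels, and each level needs its own, larger, set of
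abandoned vertices. This is the source of the factor $(\log\log n)^6$.

\subsection{Our results}

We remove the recursion by choosing the orderings differently. The proof has
three steps, and relies on no outside results.

\begin{enumerate}[label=(\Alph*)]
\item \textbf{Doubling paths in one dimension.}
One short induction gives an exact reliable spanner on the line. Its paths leave
each endpoint by \emph{doubling}: they have at most one vertex at distance in
$[2^k,2^{k+1})$ from it, for each $k$. See Section~\ref{sec:line}.

\item \textbf{Orderings in which doubling paths are short.}
In a hierarchy of grids, we match the children of each cell into couples, and
list the couples recursively with the heaviest in the middle. A doubling path
that has passed the heaviest couple takes such long strides that it crosses the
rest in a few steps. As a result, its length inside a cell is proportional to the
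diameter of the cell, regardless of $n$. See Lemma~\ref{lem:short}.

\item \textbf{Reliable spanners of optimal size in $\R^d$.}
Placing the graph of (A) along each ordering of (B) gives a $\vartheta$-reliable
$(1+\eps)$-spanner with $O(\eps^{-3d}\vartheta^{-2}n\log n)$ edges. This implies
\eqref{eq:old}, and matches the lower bound for constant $\eps$ and $\vartheta$.
See Theorem~\ref{thm:main} for a sharper statement.
\end{enumerate}

\paragraph{Borrowed ideas.}
The plan of taking a union over orderings, and the notion of a shadow, are from
\cite{BHO20}. Step (A) is essentially known from the study of depth-robust
graphs. The graph is a version of the local expander of Erd\H{o}s, Graham and
Szemer\'edi \cite{EGS75}, and the induction follows the analysis of Alwen, Blocki
and Pietrzak \cite{ABP18}; we only keep track of the shape of the paths. It
replaces the shifted-block analysis of \cite{BHO20}. The shadow is bounded by the
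covering argument familiar from the Hardy--Littlewood maximal inequality. The
shifted grids are due to Chan \cite{Cha98}. Using grids of large fan-out, with
every two children adjacent in some ordering, is the idea of \cite{CHJ20}.
Subtree sizes are also exploited, in a different way, in \cite{BCDM18}. What is
new here is the arrangement by weight and Lemma~\ref{lem:short}.

\section{Preliminaries}

\subsection{Problem definition and notation}

We write $[i:j]=\{i,\ldots,j\}$ and $[n]=[1:n]$, and call such sets intervals.
Throughout, $n\ge2$, $\log$ has base two, and constants hidden by $O(\cdot)$
depend only on $d$.

\begin{definition}
A graph $G$ on $P$ is a \emphi{$\vartheta$-reliable $t$-spanner} if for every
$B\subseteq P$ there is a set $B^+\supseteq B$, with $|B^+|\le(1+\vartheta)|B|$,
such that all $p,q\in P\setminus B^+$ are joined in $G\setminus B$ by a path of
length at most $t\|p-q\|$.
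\end{definition}

Taking $B=\emptyset$ shows that such a graph is a $t$-spanner.

\subsection{Expanders}

The following is standard.

\begin{lemma}\label{lem:expander}
Let $V$ be a set of $m\ge1$ elements, and let $\xi\in(0,1)$. There is a graph on
$V$ with $O\bigl(m\,\xi^{-1}\log(2/\xi)\bigr)$ edges, in which every two disjoint
sets of size at least $\xi m$ are joined by an edge.
\end{lemma}

\begin{proof}
Let $s=\lceil\xi m\rceil$ and $\lambda=\ln(e/\xi)$. Draw
$\lceil3\lambda m/\xi\rceil$ independent uniform pairs from $V\times V$, and use
them as edges, ignoring loops. Fix disjoint sets $X,Y$ of size $s$. A draw lands
in $X\times Y$ with probability $(s/m)^2\ge\xi s/m$, so all draws miss it with
probability at most $e^{-3\lambda s}$. There are at most
$\binom{m}{s}^2\le(em/s)^{2s}\le e^{2\lambda s}$ choices of $X$ and $Y$. Hence the
graph fails with probability at most $e^{-\lambda s}<1$.
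\end{proof}

\section{Reliable spanners in one dimension}\label{sec:line}

In this section the vertex set is $[n]$, and $\delta\in(0,1/4]$ is a parameter.

\subsection{The shadow and its size}

\begin{definition}
Given $B\subseteq[n]$, an interval $I\subseteq[n]$ is \emphi{contaminated} if
$|I\setminus B|<2\delta|I|$. The \emphi{shadow} $\Sh(B)$ is the union of all
contaminated intervals.
\end{definition}

Every element of $B$ is a contaminated interval by itself, so $B\subseteq\Sh(B)$.

\begin{lemma}\label{lem:shadow}
For every $B\subseteq[n]$, we have $|\Sh(B)\setminus B|\le8\delta|B|$.
\end{lemma}

\begin{proof}
Take a minimal family of contaminated intervals covering $\Sh(B)$. No number lies
in three of them, since one of the three would be covered by the other two. A
contaminated interval $I$ has $|I\cap B|>|I|/2$, and so
$|I\setminus B|<4\delta|I\cap B|$. Now sum over the family.
\end{proof}

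\subsection{Constructing the graph \texorpdfstring{$H$}{H}}

For each $k\ge0$ with $2^k\le n$, cut $[n]$ from left to right into blocks of
$4\cdot2^k$ numbers (the last may be shorter). On each block together with its
successor, if any, place the graph of Lemma~\ref{lem:expander} with
$\xi=\delta/8$. Let $H$ be the union of these graphs.

For each $k$, a number belongs to at most two expanders. Thus $H$ has
$O\bigl(\delta^{-1}\log(1/\delta)\,n\log n\bigr)$ edges. An interval of at most
$4\cdot2^k$ numbers lies within one of these expanders, which has at most
$8\cdot2^k$ vertices. So, whenever $2^k\le n$:
\begin{itemize}
\item[$(*)$] If two disjoint sets, each of size at least $\delta2^k$, lie in a
common interval of at most $4\cdot2^k$ numbers, then an edge of $H$ joins them.
\end{itemize}

\subsection{Analysis}

\begin{definition}
A sequence of integers is \emphi{doubling}, with \emphi{origin} $o$, if
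$o\le x_1<x_2<\cdots$ or $o\ge x_1>x_2>\cdots$, and for each $k\ge0$ at most one
term satisfies $2^k\le|x_i-o|<2^{k+1}$.
\end{definition}

A subsequence of a doubling sequence is doubling, with the same origin.

\begin{lemma}\label{lem:path}
Let $p<q$ be in $[n]\setminus\Sh(B)$. Then $H\setminus B$ contains an increasing
path from $p$ to $q$ that consists of a doubling path with origin $p$, one
\emphi{middle edge}, and the reverse of a doubling path with origin $q$.
\end{lemma}

\begin{proof}
Let $K\ge0$ be the largest integer with $2^{K+1}\le q-p+1$. For $k=0,\ldots,K$,
let $I_k=[p:p+2^k-1]$. Split $I_k\setminus B$ into the set $R_k$ of vertices
reachable from $p$ in $H\setminus B$ by a doubling path with origin $p$, and the
set $U_k$ of the others. We claim that
\[
   |U_k|\le\delta2^k \qquad\text{and}\qquad |R_k|\ge\delta2^k .
\]
The first bound implies the second, because $I_k$ contains $p$ and so is not
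contaminated. We prove the first by induction, starting from $U_0=\emptyset$.
For $k<K$, let $Y$ be the set of vertices in $I_{k+1}\setminus I_k$ with no
neighbor in $R_k$. By $(*)$, we have $|Y|<\delta2^k$. Every other vertex of
$I_{k+1}\setminus I_k$ is either in $B$, or extends a doubling path that ends in
$R_k$. Hence $U_{k+1}\subseteq U_k\cup Y$, and the claim follows.

Symmetrically, doubling paths from $q$ reach a set $R'\subseteq[q-2^K+1:q]$ of
size at least $\delta2^K$. The sets $R_K$ and $R'$ are disjoint and lie in
$[p:q]$, which has fewer than $4\cdot2^K$ numbers. By $(*)$, an edge joins them.
This is the middle edge.
\end{proof}

A monotone path on a line is a shortest path. Taking $\delta=\vartheta/8$ and
$B^+=\Sh(B)$ therefore gives the following.

\begin{theorem}
For $\vartheta\in(0,1)$, any $n$ points on a line have a $\vartheta$-reliable
$1$-spanner with $O\bigl(\vartheta^{-1}\log(2/\vartheta)\,n\log n\bigr)$ edges.
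\end{theorem}

\section{Reliable spanners in \texorpdfstring{$\R^d$}{Rd}}

Fix $\eps,\vartheta\in(0,1)$. Let $m=2d+1$, and scale $P$ so that its diameter is
less than $1/m$. Let $L$ be the smallest positive integer with
$2^L\ge200\,d^4L^2/\eps$, and set $b=2^L$ and $h=dL$. Then
\begin{equation}\label{eq:par}
   b\ge200\,d^2h^2/\eps,\qquad
   L=O\bigl(\log(2/\eps)\bigr),\qquad
   b=O\bigl(\eps^{-1}\log^2(2/\eps)\bigr).
\end{equation}

\subsection{Shifted grids}

For $j\in[0:m-1]$ and an integer $i\ge0$, let $\Grid(j,i)$ be the grid of
half-open cubes of side $2^{-i}$ that has a vertex at $(j/m,\ldots,j/m)$.

\begin{lemma}[Chan \cite{Cha98}]\label{lem:shift}
Any two distinct points $p,q\in P$ lie in a common cell of some grid
$\Grid(j,i)$ with $2^{-i}\le2m\|p-q\|$.
\end{lemma}

\begin{proof}
Let $i\ge0$ be the largest integer with $m2^i\|p-q\|<1$, so that
$2^{-i}\le2m\|p-q\|$. Scale space by $m2^i$. In each coordinate, the walls of
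$\Grid(j,i)$ are now at the integers congruent to $j2^i$ modulo $m$. As $m$ is
odd, different values of $j$ give different residues. The coordinates of $p$ and
$q$ now differ by less than one, so each coordinate separates them for at most one
$j$. Since $d<m$, some $j$ remains.
\end{proof}

\subsection{The orderings}

We define an ordering $\sigma(j,r,a)$ of $P$ for every $j\in[0:m-1]$, every
$r\in[0:L-1]$, and every nonzero string $a\in\{0,1\}^h$.

\paragraph{Cells.}
The \emphi{cells} of the ordering are those of the nested grids $\Grid(j,r)$,
$\Grid(j,r+L)$, $\Grid(j,r+2L),\ldots$. Each cell splits into $b^d=2^h$
\emphi{children}, whose diameter is smaller by a factor of $b$. Label the
children by the strings of $\{0,1\}^h$, in a way that does not depend on $a$.

\paragraph{Couples.}
The children labeled $x$ and $x\oplus a$ form a \emphi{couple}, where $\oplus$ is
bitwise exclusive or. Any two children of a cell are thus a couple for some $a$.
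The \emphi{weight} of a couple is the number of points of $P$ in it.

\paragraph{Heaviest in the middle.}
To \emphi{arrange} a group of couples, put a heaviest one in the middle. Divide
the others into two groups whose numbers of couples differ by at most one. Arrange
these recursively, one on the left and one on the right. For example, couples of
weights $1,\ldots,8$ may be arranged as $1,6,2,\mathbf{8},3,7,5,4$.

\medskip
To obtain $\sigma(j,r,a)$, list the cells of $\Grid(j,r)$ that meet $P$ in any
order. As long as a cell in the list holds two or more points, replace it by its
children, arranged as above, with the two members of each couple next to each
other. The points of any cell, and of any couple, are consecutive in the
resulting ordering. The number of orderings is
\begin{equation}\label{eq:M}
   M=mL(2^h-1)=O(Lb^d)=O\bigl(\eps^{-d}\log^{2d+1}(2/\eps)\bigr).
\end{equation}

An ordering identifies $P$ with $[n]$ by rank, so we can speak of doubling
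sequences of points. The \emphi{length} of a sequence of points is the Euclidean
length of the polygonal path through them.

\begin{lemma}\label{lem:short}
Fix one of the orderings, and one of its cells, of diameter $\Delta$. Every
doubling sequence whose terms lie in this cell has length at most $8h^2\Delta$.
(The origin may lie outside the cell.)
\end{lemma}

\begin{proof}
The claim is trivial for cells with at most one point, and we use induction from
small cells to large ones. Assume that the sequence is increasing; the other case
is symmetric.

Consider a group of couples in the arrangement of the children, and let $w$ be the
weight of its middle couple. We claim that \emph{one of the two sides of the group
contains at most $h+1$ terms}. Suppose that both sides contain terms, as otherwise
there is nothing to prove. Then the origin precedes the middle couple. So the
first term on the right side is at distance $t>w$ from the origin, measured in
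ranks. The right side has fewer than $2^h$ couples, each of weight at most $w$.
All of its terms are therefore at distances in $[t,2^ht)$. This range meets at
most $h+1$ of the ranges $[2^k,2^{k+1})$, which proves the claim.

Start with the group of all $2^{h-1}$ couples. Mark the two children in the middle
couple, discard a side with at most $h+1$ terms, and repeat on the other side.
Each round at least halves the number of couples, so none is left after $h$
rounds. Thus at most $2h$ children are marked, and at most $h(h+1)$ terms lie
outside them.

Cut the sequence into pieces: the terms in a marked child, which are consecutive,
form one piece, and every other term is a piece by itself. There are at most
$2h+h(h+1)\le4h^2$ pieces, and a step from one to the next has length at most
$\Delta$. By induction, the piece in a marked child has length at most
$8h^2\Delta/b$. Since $b\ge4h$, the total length is at most
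\[
   4h^2\Delta+2h\cdot8h^2\Delta/b\le8h^2\Delta. \qedhere
\]
\end{proof}

\subsection{The construction}

Set $\delta=\vartheta/(8M)$. For each of the $M$ orderings $\sigma$, let
$H_\sigma$ be the graph $H$ of Section~\ref{sec:line}, built on $P$ as ordered by
$\sigma$. Let $G$ be the union of the graphs $H_\sigma$.

\subsection{Analysis}

\begin{theorem}\label{thm:main}
For any set $P$ of $n$ points in $\R^d$, and any $\eps,\vartheta\in(0,1)$, the
graph $G$ is a $\vartheta$-reliable $(1+\eps)$-spanner of $P$. Its number of edges
is
\[
   O\Bigl(\eps^{-2d}\log^{4d+3}\frac{2}{\eps}\cdot
          \vartheta^{-1}\log\frac{2}{\vartheta}\cdot n\log n\Bigr)
   =O\bigl(\eps^{-3d}\,\vartheta^{-2}\,n\log n\bigr).
\]
\end{theorem}

\begin{proof}
The number of edges is $M\cdot O\bigl(\delta^{-1}\log(1/\delta)\,n\log n\bigr)$,
which gives the stated bound by \eqref{eq:M}. Given $B\subseteq P$, let $B^+$ be
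the union of the shadows of $B$ in the $M$ orderings. By Lemma~\ref{lem:shadow},
$|B^+|\le|B|+8\delta M|B|=(1+\vartheta)|B|$.

Let $p,q\in P\setminus B^+$ be distinct, and let $\ell=\|p-q\|$. Take the cell of
$\Grid(j,i)$ provided by Lemma~\ref{lem:shift}, and let $r=i\bmod L$. By
\eqref{eq:par} and $m\le3d$, the children of this cell have diameter
\[
   \Delta=\frac{\sqrt d\,2^{-i}}{b}\le\frac{6d^{3/2}\ell}{b}
   \le\frac{\eps\ell}{30h^2}.
\]
As $\Delta<\ell$, the points $p$ and $q$ lie in different children $C$ and $C'$.
Choose $a$ so that these form a couple, and let $\sigma=\sigma(j,r,a)$.

Lemma~\ref{lem:path} gives a path between $p$ and $q$ in $H_\sigma\setminus B$
that is monotone in $\sigma$. Since $C$ and $C'$ are adjacent in $\sigma$, the
path stays in $C\cup C'$, and exactly one of its edges crosses between them. This
edge has length at most $\ell+2\Delta$. The middle edge, if it is a different one,
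has length at most $\Delta$. Removing both leaves at most three subpaths. Each of
them lies in $C$ or in $C'$, and is doubling when read in the appropriate
direction. By Lemma~\ref{lem:short}, the whole path has length at most
\[
   \ell+3\Delta+3\cdot8h^2\Delta\le\ell+27h^2\Delta\le(1+\eps)\ell. \qedhere
\]
\end{proof}

\section{Conclusions}

Together with the lower bound of \cite{BDMS13}, Theorem~\ref{thm:main} shows that
the worst-case size of a reliable spanner in $\R^d$ is $\Theta(n\log n)$, for
constant $d$, $\eps$ and $\vartheta$. Two questions remain. First, the number of
orderings is paid for twice, once in the union and once in the choice of $\delta$,
and we do not know the right dependence on $\eps$. Second, unlike the orderings of
\cite{CHJ20}, the ones used here depend on the point set. It would be interesting
to maintain them under insertions and deletions.

\end{document}
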